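\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\title{A short proof of conformal flatness for compact Lorentzian manifolds with an essential action of $\SL(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pecastaing proved that a smooth compact connected Lorentzian manifold of dimension at least $3$ is conformally flat if it admits an essential conformal action of a connected Lie group locally isomorphic to $\SL(2,\R)$. We give a short proof. Assuming that the manifold is not conformally flat, we write down an invariant metric. The tools are classical conformal geometry, Poincar\'e recurrence and Oseledets' theorem.
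\end{abstract}

\section{Introduction}

A conformal action on $(M,g)$ is \emph{essential} if it preserves no metric conformal to $g$. All manifolds, metrics and actions are $C^\infty$, and manifolds have no boundary.

\begin{theorem}[Pecastaing \cite{P18}]\label{main}
Let $(M,g)$ be a compact connected Lorentzian manifold of dimension $n\geq3$, and let $H$ be a connected Lie group locally isomorphic to $\SL(2,\R)$. If $H$ acts conformally and essentially on $M$, then $(M,g)$ is conformally flat.
\end{theorem}

\paragraph{Previous work.}
Theorem~\ref{main} is a case of the Lorentzian Lichnerowicz conjecture. Pecastaing proved it for real-analytic metrics in \cite{P17} and in general in \cite{P18}. The later advances on the conjecture in \cite{MP,FM23,DFMPZ} assume analyticity, and the study of smooth solvable actions in \cite{P23} quotes Theorem~\ref{main} from \cite{P18}. To my knowledge, \cite{P18} contains the only earlier proof in the smooth category.

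That proof first describes the minimal invariant sets, using Pesin's stable manifold theorem and a consequence of the embedding theorem of \cite{BFM}. It then proves flatness separately near one-dimensional orbits, near certain invariant tori, and near fixed points. This uses the Cartan connection, a case analysis of homomorphisms $\mathfrak{sl}(2,\R)\to\mathfrak{so}(2,n)$, results of \cite{FM13} on non-linearizable conformal fields, a holonomy computation, and the linearization of the action at a fixed point. A stability argument then spreads flatness to all of $M$.

\paragraph{What is new.}
The contribution of this paper is a simpler proof of the full theorem. It does not classify minimal sets or homomorphisms into $\mathfrak{so}(2,n)$. It uses no Cartan connection, no Pesin theory, and no embedding, normal form or linearization theorem. No result of \cite{P17,P18} is assumed.

A trivial action is inessential. So we may assume that the vector fields generating the action form a Lie algebra $\h\cong\mathfrak{sl}(2,\R)$. Let $\kappa$ be its Killing form. We prove Theorem~\ref{main} in the following form.

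\begin{theorem}\label{explicit}
Let $M$ and $H$ be as in Theorem~\ref{main}, and let $H$ act conformally and nontrivially. If $(M,g)$ is not conformally flat, there is a smooth function $c>0$ on $M$ such that
\begin{equation}\label{gram}
g(A,B)=c\,\kappa(A,B)\qquad\text{for all }A,B\in\h,
\end{equation}
and $H$ preserves the metric $g/c$.
\end{theorem}

There are three steps.
\begin{enumerate}
\item A nilpotent $Y\in\h$ satisfies $g(Y,Y)=0$ wherever the conformal curvature is nonzero (Section~\ref{s:null}). The proof studies a single recurrent point.
\item It follows that $g(Y,Y)$ solves a linear ODE along every null geodesic, and so vanishes everywhere (Section~\ref{s:ode}). This gives \eqref{gram} with $c\geq0$. The ODE does the job that analyticity would do.
\item An open-and-closed argument gives $c>0$ (Section~\ref{s:metric}).
\end{enumerate}

\paragraph{Borrowed ideas.}
The study of the functions $g(A,B)$ under the adjoint action goes back to Zimmer \cite{Z} and Kowalsky \cite{K}. The use of degenerate limits of conformal maps to constrain curvature follows Frances \cite{F}. From \cite{P17,P18} I take four ideas: using Lyapunov exponents, rescaling the metric to make a flow homothetic, playing a hyperplane determined by the curvature against unipotent isotropy, and building invariant normal tubes.

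\section{Preliminaries}\label{s:prelim}

A vector $v$ is \emph{null} if $g(v,v)=0$; we allow $v=0$. For a conformal vector field $A$, define $\sigma_A$ by $\mathcal L_Ag=2\sigma_Ag$. Thus $\nabla A-\sigma_A\id$ is skew-adjoint. If $A_p=0$, then the flow of $A$ has differential $e^{t(\nabla A)_p}$ at $p$, and $(\nabla A)_pB_p=[B,A]_p$ for every vector field $B$.

Let $W$ be the covariant Weyl tensor if $n\geq4$, and the covariant Cotton tensor if $n=3$. Put
\[
\Omega=\{x\in M: W_x\neq0\}.
\]
This open set is invariant under conformal diffeomorphisms.

\subsection*{Classical facts}

We use the following textbook facts of conformal geometry in dimension $n\geq 3$; see for instance \cite{B,KR}.
\begin{itemize}
\item[(C1)] An open set is conformally flat if and only if $W$ vanishes on it. Replacing $g$ by $\varphi g$ multiplies $W$ by $\varphi$ if $n\geq4$, and leaves $W$ unchanged if $n=3$.
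\item[(C2)] Let $\eta=u^{-2}g$. Then $\Ric_\eta-\Ric_g-(n-2)u^{-1}\nabla du$ is a function times $g$. A null geodesic of $g$ with affine parameter $s$ is a null geodesic of $\eta$ with affine parameter $r$, where $dr=u^{-2}ds$.
\item[(C3)] (Liouville.) A conformal field on a connected open subset of Minkowski space $(\R^n,\eta)$ has the form $x\mapsto a+Cx+2\eta(b,x)x-\eta(x,x)b$, with $C\in\R\id\oplus\,\mathfrak{so}(\eta)$.
\item[(C4)] A conformal field $A$ on a connected manifold is determined by its $2$-jet at one point. At a zero of $A$,
\[
\nabla^2_{v,w}A=d\sigma_A(v)\,w+d\sigma_A(w)\,v-g(v,w)\grad\sigma_A.
\]
\end{itemize}
We also use Oseledets' theorem \cite{O,R}, in this form.
\begin{itemize}
\item[(O)] Let $a_t$ be a smooth flow on a compact Riemannian manifold, preserving a probability measure. For almost every $y$, the singular values $s_1(t)\geq\dots\geq s_n(t)$ of $D_ya_t$ have growth rates $\chi_i(y)=\lim_{t\to+\infty}\frac1t\log s_i(t)$, and there is a basis $(v_i)$ of $T_yM$ with $\lim_{t\to+\infty}\frac1t\log\|D_ya_t\,v_i\|=\chi_i(y)$.
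\end{itemize}

\subsection*{The Bel--Robinson polynomial}

We encode $W$ in a function on $TM$. This is the Bel--Robinson, or super-energy, construction \cite{S}.

\begin{lemma}\label{BR}
There is a smooth function $T:TM\to\R$, a homogeneous polynomial of degree $d>0$ on each fibre, such that:
\begin{itemize}
\item[(a)] $T\circ Dh=T$ for every conformal diffeomorphism $h$;
\item[(b)] $T(v)>0$ for every timelike vector $v$ at a point of $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
For $v\in T_xM$, define an operator on exterior forms by
\[
Q_v\alpha=2\,g(v,\cdot)\wedge\iota_v\alpha-g(v,v)\,\alpha.
\]
The tensor $W$ lies in $\Lambda^2\otimes\Lambda^2$ if $n\geq4$, and in $\Lambda^2\otimes\Lambda^1$ if $n=3$. Let $\langle\cdot,\cdot\rangle$ denote full contraction by $g$, and set
\[
T(v)=
\begin{cases}
\langle W,(Q_v\otimes Q_v)W\rangle & \text{if } n\geq4,\\
-g(v,v)\,\langle W,(Q_v\otimes Q_v)W\rangle & \text{if } n=3.
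\end{cases}
\]
Replacing $g$ by $\varphi g$ multiplies $Q_v$ by $\varphi$, and the contraction by $\varphi^{-4}$ or $\varphi^{-3}$ respectively. By (C1), $T$ is unchanged. This proves (a).

For (b), we may assume that $v=e_0$ is the timelike vector of an orthonormal basis. Then $Q_v\otimes Q_v$ multiplies a component of $W$ by $-1$ for each index equal to $0$. These signs cancel those in the contraction. So $T(v)$ is the sum of the squares of the components of $W$.
\end{proof}

A \emph{sink} of a vector field $A$ is a zero $p$ at which all eigenvalues of $(\nabla A)_p$ have negative real part.

\begin{lemma}\label{sink}
A conformal field on $M$ has no sink in $\overline\Omega$.
\end{lemma}

\begin{proof}
Let $h$ be the time-one map of the field. In a chart at a sink, with a suitable norm, $h$ is a strict contraction of a small ball. For every vector $v$ based in this ball, $Dh^jv\to0$, so $T(v)=\lim_j T(Dh^jv)=0$. By Lemma~\ref{BR}(b), the ball misses $\Omega$.
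\end{proof}

\subsection*{Triples}

A \emph{triple} is a basis $(X,Y,Z)$ of $\h$ with
\[
[X,Y]=Y,\qquad [X,Z]=-Z,\qquad [Y,Z]=X.
\]
Every nonzero nilpotent element of $\h$ is the $Y$ of some triple. Every two-dimensional subalgebra is spanned by the $X$ and $Z$ of some triple. The form $\kappa$ has signature $(-,+,+)$, its null cone is the set of nilpotent elements, and $\kappa(X,X)=2$.

\section{Nilpotent fields are null on $\Omega$}\label{s:null}

\begin{proposition}\label{null}
If $Y\in\h$ is nilpotent, then $g(Y,Y)=0$ on $\Omega$.
\end{proposition}

\begin{proof}
Put $f=g(Y,Y)$, and suppose that $f(x_0)\neq0$ for some $x_0\in\Omega$. Complete $Y$ to a triple. Let $a_t$ be the flow of $X$ and $b_s$ the flow of $Z$. The bracket relations give
\begin{equation}\label{weights}
(a_t)_*X=X,\qquad (a_t)_*Y=e^{-t}Y,\qquad (a_t)_*Z=e^tZ,\qquad b_s^*X=X+sZ.
\end{equation}
Write $a_t^*g=\lambda_t^2g$, where $\log\lambda_t(x)=\int_0^t\sigma_X(a_\tau x)\,d\tau$. By \eqref{weights},
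\begin{equation}\label{f}
f(a_tx)=e^{2t}\lambda_t(x)^2f(x).
\end{equation}

\medskip\noindent\textbf{Step 1: an invariant measure.}
Choose $\varepsilon>0$ with $f(b_sx_0)\neq0$ for $s\in[0,\varepsilon]$. Since $f$ is bounded, \eqref{f} gives a constant $C$ such that $\log\lambda_t(b_sx_0)\leq C-t$ for these $s$ and all $t$. Define probability measures $\mu_R$ on $\overline\Omega$ by
\[
\int\psi\,d\mu_R=\frac1{R\varepsilon}\int_0^R\!\!\int_0^\varepsilon\psi(a_tb_sx_0)\,ds\,dt.
\]
Let $\mu$ be a weak limit along a sequence $R\to\infty$. It is $a_t$-invariant. It is also $b_r$-invariant. Indeed, $b_ra_tb_s=a_tb_{s+re^{-t}}$, so replacing $\psi$ by $\psi\circ b_r$ changes the inner integral by at most $2|r|e^{-t}\sup|\psi|$. Finally, $\int\sigma_X\,d\mu_R\leq C/R-1$, so
\begin{equation}\label{mean}
\int\sigma_X\,d\mu\leq-1.
\end{equation}

\medskip\noindent\textbf{Step 2: a good point.}
We claim that some $y\in\overline\Omega$ has the following properties, where $L_t=D_ya_t$.
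\begin{itemize}
\item[(i)] There are times $t_k\to+\infty$ such that $y_k:=a_{t_k}y\to y$.
\item[(ii)] If $X_y=0$, then $Z_y=0$.
\item[(iii)] The limit $\chi=\lim_{t\to+\infty}\frac1t\log\lambda_t(y)$ exists, and $\chi\leq-1$.
\item[(iv)] There is a hyperplane $\Pi\subset T_yM$ such that $\|L_tv\|\to0$ as $t\to+\infty$, for all $v\in\Pi$.
\end{itemize}
Property (i) holds $\mu$-almost everywhere by Poincar\'e recurrence. So does (ii): by the last identity in \eqref{weights}, the images of the set $\{X=0,\ Z\neq0\}$ under the maps $b_s$ are pairwise disjoint, so this set has measure zero.

Now apply (O), using the Riemannian metric obtained by reversing the sign of $g$ on a timelike line field. By the polar decomposition in $\mathrm O(1,n-1)$, the singular values of $Da_t$ are
\[
\lambda_t\rho,\ \lambda_t,\ \dots,\ \lambda_t,\ \lambda_t/\rho\qquad\text{for some }\rho\geq1.
\]
As $n\geq3$, the second one is $\lambda_t$. Hence $\chi_2=\lim\frac1t\log\lambda_t$ is the time average of $\sigma_X$, and $\int\chi_2\,d\mu\leq-1$ by \eqref{mean}. So $\chi_2\leq-1$ on a set of positive measure. There (iii) holds, and so does (iv), with $\Pi$ spanned by $v_2,\dots,v_n$. This proves the claim.

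Note that if $X_y=0$, then $\sigma_X(y)=\chi$ and $(\nabla X)_yY_y=-Y_y$.

\medskip\noindent\textbf{Step 3: $Z_y=0$ and $Y_y\neq0$.}
Suppose $Z_y\neq0$. Then $X_y\neq0$ by (ii). Choose $(\alpha,\beta)\neq(0,0)$ with $\alpha X_y+\beta Z_y\in\Pi$. Applying $L_{t_k}$ gives
\[
\alpha X_{y_k}+\beta e^{t_k}Z_{y_k}\to0.
\]
Since $y_k\to y$, this forces $\beta=0$ and then $\alpha=0$, a contradiction. So $Z_y=0$.

If also $Y_y=0$, then $X=[Y,Z]$ vanishes at $y$, and $(\nabla X)_y$ is a commutator. But its trace is $n\chi\neq0$. So $Y_y\neq0$.

\medskip\noindent\textbf{Step 4: $f(y)\neq0$.}
By \eqref{weights} and (iii), both
\[
g(X,X)(a_ty)=\lambda_t(y)^2g(X,X)(y)\quad\text{and}\quad
g(X,Y)(a_ty)=e^t\lambda_t(y)^2g(X,Y)(y)
\]
tend to $0$. By (i), $X_y$ is therefore null and orthogonal to $Y_y$.

Suppose $f(y)=0$. Orthogonal null vectors are collinear, so $X_y=rY_y$ for some $r$. Then $X_{y_k}=re^{-t_k}Y_{y_k}\to0$, so $X_y=0$. The skew-adjoint map $(\nabla X)_y-\chi\id$ has the null eigenvector $Y_y$, with eigenvalue $-1-\chi$. It thus preserves the flag $\R Y_y\subset Y_y^\perp\subset T_yM$. It is skew-adjoint on the Euclidean space $Y_y^\perp/\R Y_y$, and acts by $1+\chi$ on $T_yM/Y_y^\perp$. So the eigenvalues of $(\nabla X)_y$ have real parts $-1$, $\chi$ and $1+2\chi$. All are negative, contrary to Lemma~\ref{sink}.

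\medskip\noindent\textbf{Step 5: $N:=(\nabla Z)_y$ is nonzero.}
Suppose $N=0$. Then $X=\nabla_YZ-\nabla_ZY$ vanishes at $y$. Put $\zeta=(\grad\sigma_Z)_y$. By (C4), at $y$ we have
\[
\nabla_vX=\nabla^2_{v,Y}Z=g(\zeta,Y)\,v+g(\zeta,v)\,Y-g(Y,v)\,\zeta.
\]
Taking $v=Y_y$ gives $-Y_y=2g(\zeta,Y_y)Y_y-f(y)\zeta$. By Step~4, $\zeta$ is a multiple of $Y_y$. So the last two terms in the display cancel, and $(\nabla X)_y$ is scalar. It sends $Y_y$ to $-Y_y$, so it equals $-\id$. This again contradicts Lemma~\ref{sink}.

\medskip\noindent\textbf{Step 6: a limit of rank one.}
On the $a_t$-invariant open set $\{f\neq0\}$, which contains $y$, put $\hat g=g/|f|$. By \eqref{f},
\begin{equation}\label{homothety}
a_t^*\hat g=e^{-2t}\hat g.
\end{equation}
The field $Z$ vanishes at each $y_k$. Put $N_k=(\nabla Z)_{y_k}$. Then $N_k\to N$ by continuity, and \eqref{weights} gives
\begin{equation}\label{conj}
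N_k=e^{-t_k}L_{t_k}NL_{t_k}^{-1}.
\end{equation}
The eigenvalues of $N_k$ tend to $0$, so $N$ is nilpotent. In particular it is trace-free, hence skew-adjoint. A nonzero nilpotent element of $\mathfrak{so}(1,n-1)$ is an infinitesimal null rotation:
\[
Nv=\hat g(w,v)\,\xi-\hat g(\xi,v)\,w,
\]
where $\xi\neq0$ is null, $w\perp\xi$ and $\hat g(w,w)=1$. Thus $Nw=\xi$ and $N^2=-\hat g(\xi,\cdot)\,\xi$. Put $\xi_k=L_{t_k}\xi$. By \eqref{homothety} and \eqref{conj},
\[
N_k^2=-\hat g(\xi_k,\cdot)\,\xi_k.
\]
Since $N_k^2\to N^2$, we get $\xi_k\otimes\xi_k\to\xi\otimes\xi$. After passing to a subsequence, $\xi_k\to\pm\xi$. Comparing with (iv), we conclude that
\begin{equation}\label{transverse}
Nw=\xi\notin\Pi,
\end{equation}
and that $L_{t_k}$ converges to an endomorphism $L$ of $T_yM$ of rank one, with kernel $\Pi$.

\medskip\noindent\textbf{Step 7: the contradiction.}
Let $\exp$ be the exponential map of $\hat g$. By \eqref{homothety}, $a_t$ preserves the Levi-Civita connection of $\hat g$, so $a_{t_k}\circ\exp_y=\exp_{y_k}\circ L_{t_k}$. Hence, on a small open neighbourhood $V$ of $y$, the maps $a_{t_k}$ converge in the $C^1$ topology to
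\[
\phi=\exp_y\circ L\circ\exp_y^{-1},
\]
and $\phi$ has constant rank one. So $\Pi_x:=\ker D_x\phi$ is a continuous hyperplane field on $V$, with $\Pi_y=\Pi$.

Passing to the limit in Lemma~\ref{BR}(a) gives $T=T\circ D\phi$ over $V$. So $T|_{T_xM}$ is a constant times the $d$-th power of a linear form with kernel $\Pi_x$. If $x\in\Omega$, the constant is nonzero by Lemma~\ref{BR}(b). Therefore
\[
\Pi_x=\{v\in T_xM:T(v)=0\}\qquad\text{for }x\in V\cap\Omega.
\]
Since $b_s$ preserves $T$ and $\Omega$, we have $Db_s(\Pi_x)=\Pi_{b_sx}$ whenever $x\in V\cap\Omega$ and $b_sx\in V$. Let $x$ tend to $y$ within $\Omega$. As $b_s$ fixes $y$, we obtain $e^{sN}\Pi=\Pi$ for all $s$. So $N$ preserves $\Pi$. Being nilpotent, it acts by zero on the line $T_yM/\Pi$. Thus $\im N\subset\Pi$, contrary to \eqref{transverse}.
\end{proof}

\section{Unique continuation along null geodesics}\label{s:ode}

The next statement needs neither compactness nor a group action.

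\begin{proposition}\label{ode}
Let $Y$ be a conformal field on a connected Lorentzian manifold $(M,g)$ of dimension $n\geq3$. If $\Omega\neq\emptyset$ and $f=g(Y,Y)$ vanishes on $\Omega$, then $f$ vanishes on $M$.
\end{proposition}

\begin{proof}
Let $\gamma(s)$ be an affinely parametrized null geodesic. Put $F=f\circ\gamma$ and $q=\Ric_g(\dot\gamma,\dot\gamma)/(n-2)$. We claim that
\begin{equation}\label{third}
F'''+4qF'+2q'F=0.
\end{equation}
This is trivial on the interior of $\{F=0\}$. By continuity, it remains to prove it near each $s_0$ with $F(s_0)\neq0$.

The open set $\{f\neq0\}$ misses $\Omega$. So by (C1), near $\gamma(s_0)$ we have $g=u^2\eta$ with $\eta$ flat and $u>0$. By (C2), in flat coordinates centred at $\gamma(s_0)$ we have $\gamma(s)=r(s)v$, with $v$ null, and along $\gamma$
\[
r'=u^{-2},\qquad u''+qu=0.
\]
The first equation gives $(ur)''=u''r$. So both $u$ and $ur$ solve $z''+qz=0$. By (C3),
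\[
Y(rv)=a+rCv+2r^2\eta(b,v)v.
\]
Since $\eta(v,v)=\eta(Cv,v)=0$, the function $\eta(Y,Y)(rv)$ is a polynomial in $r$ of degree at most $2$. Thus $F$ is a linear combination of $u^2$, $u\cdot ur$ and $(ur)^2$. Any product of two solutions $z_1,z_2$ of $z''+qz=0$ satisfies \eqref{third}, as one sees by differentiating $(z_1z_2)''=2z_1'z_2'-2qz_1z_2$. This proves the claim.

Let $O$ be the interior of $\{f=0\}$. It contains $\Omega$. By uniqueness for the linear equation \eqref{third}, $f$ vanishes along every null geodesic that meets $O$. Such a geodesic in fact lies in $O$. Indeed, if $x$ is one of its points, then every point near $x$ lies on a nearby null geodesic, which still meets the open set $O$.

Finally, any two points of $M$ are joined by a broken null geodesic. To see this, take a frame of null vector fields $V_1,\dots,V_n$ near a point $x$, and put $\psi^i_s(p)=\exp_p(sV_i(p))$. The map $(s_1,\dots,s_n)\mapsto\psi^n_{s_n}\circ\dots\circ\psi^1_{s_1}(x)$ is a local diffeomorphism at $0$. So the classes of points joined by broken null geodesics are open, and by connectedness there is only one. Hence $O=M$.
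\end{proof}

\section{The invariant metric}\label{s:metric}

We now prove Theorem~\ref{explicit}. Assume that $M$ is not conformally flat, so that $\Omega\neq\emptyset$.

By Propositions~\ref{null} and~\ref{ode}, for every $x\in M$ the quadratic form $A\mapsto g(A_x,A_x)$ on $\h$ vanishes on the null cone of $\kappa$. It is therefore a multiple of $\kappa$. This gives \eqref{gram} for a smooth function $c$. We have $c\geq0$, because $g$ has no negative definite plane. Since $\kappa$ is invariant under the adjoint action $A\mapsto h_*A$, equation \eqref{gram} shows that for $h\in H$,
\begin{equation}\label{density}
h^*g=\varphi g\quad\Longrightarrow\quad c\circ h=\varphi c.
\end{equation}
So the open set $S=\{c>0\}$ is $H$-invariant, and $H$ preserves the metric $g_0=g/c$ on $S$. It remains to prove that $S=M$.

If $c(p)=0$, the space $\{A_p:A\in\h\}$ is totally isotropic. Thus
\begin{equation}\label{rank}
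c(p)=0\quad\Longrightarrow\quad\dim\{A_p:A\in\h\}\leq1.
\end{equation}

\begin{lemma}\label{zeros}
If $c(p)=0$, then $\sigma_A(p)\neq0$ for some $A\in\h$. Moreover, $S$ is dense in $M$.
\end{lemma}

\begin{proof}
Let $c(p)=0$. By \eqref{rank}, the fields in $\h$ vanishing at $p$ form a subalgebra of dimension at least $2$. Choose a triple with $X_p=Z_p=0$, and put $J=(\nabla X)_p$.

We first show that $J$ has a nonzero real eigenvalue. If $Y_p\neq0$, then $JY_p=-Y_p$. If $Y_p=0$, then $A\mapsto-(\nabla A)_p$ is a representation of $\h$, so $J$ is diagonalizable over $\R$. If $J$ were zero, this representation would be trivial, as $\h$ is simple. Then $Y$ and $Z$ would have zero $1$-jets at $p$, and $X=[Y,Z]$ would have zero $2$-jet, contrary to (C4).

Next, for $v\in T_pM$,
\begin{equation}\label{taylor}
2c(\exp_p sv)=g(X,X)(\exp_p sv)=s^2g(Jv,Jv)+O(s^3).
\end{equation}
As $c\geq0$, the image of $J$ contains no timelike vector. If $\sigma_X(p)=0$, then $J$ is skew-adjoint, and so has a pair of real eigenvalues $\pm m\neq0$. Corresponding eigenvectors are null and independent, and lie in $\im J$. They span a Lorentzian plane, a contradiction. So $\sigma_X(p)\neq0$.

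Finally, $g(Jv,v)=\sigma_X(p)g(v,v)$ shows that $\ker J$ is totally isotropic. So $\dim\im J\geq n-1\geq2$, and $\im J$ contains a non-null vector. By \eqref{taylor}, $p\in\overline S$.
\end{proof}

Consider the set
\[
E=\{x\in M:\overline{Hx}\subset S\}.
\]
We show that it is nonempty, closed and open.

\medskip\noindent\textbf{$E$ is nonempty.}
For $x\in M$, define a polynomial on $\h$ by $P_x(A)=T(A_x)$. Let $h_t$ be the flow of a nilpotent element of $\h$. By Lemma~\ref{BR}(a),
\[
P_x\bigl((h_t)_*A\bigr)=P_{h_{-t}x}(A).
\]
The left side is a polynomial in $t$. The right side is bounded, because $M$ is compact. So both are constant. These flows generate the action of $H$. Hence each $P_x$ is invariant under the adjoint action, and $x\mapsto P_x$ is constant on orbits, and so on orbit closures.

By Lemma~\ref{zeros}, there is a point $x\in\Omega\cap S$. If $\kappa(A,A)<0$, then $A_x$ is timelike, so $P_x\neq0$ by Lemma~\ref{BR}(b). Suppose that $c(p)=0$ for some $p\in\overline{Hx}$. By \eqref{rank}, the nonzero polynomial $P_x=P_p$ is a multiple of a power of a linear form. Its zero set is then a plane in $\h$ invariant under the adjoint action, contrary to simplicity. So $x\in E$.

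\medskip\noindent\textbf{$E$ is closed.}
By Lemma~\ref{zeros}, the compact set
\[
\Sigma=\{p\in M:\sigma_A(p)=0\text{ for all }A\in\h\}
\]
lies in $S$. Choose $\delta>0$ with $c\geq\delta$ on $\Sigma$. Let $x\in E$, and let $p$ minimize $c$ on the compact invariant set $\overline{Hx}$. Differentiating \eqref{density} gives
\[
0=dc(A_p)=2\sigma_A(p)\,c(p)\qquad\text{for all }A\in\h.
\]
Since $c(p)>0$, we get $p\in\Sigma$, so $c(p)\geq\delta$. Therefore
\[
E=\{x\in M:c(hx)\geq\delta\text{ for all }h\in H\},
\]
which is closed.

\medskip\noindent\textbf{$E$ is open.}
By \eqref{gram}, the orbits in $S$ are three-dimensional and Lorentzian. Their normal spaces form an $H$-invariant vector bundle $\nu$ over $S$, of rank $n-3$, on which $g_0$ is positive definite. Let $x\in E$. For $\varepsilon>0$, the set
\[
B_\varepsilon=\{v\in\nu_p: p\in\overline{Hx},\ g_0(v,v)\leq\varepsilon\}
\]
is compact and $H$-invariant. For small $\varepsilon$, the exponential map of $(S,g_0)$ is defined on $B_\varepsilon$. Since $H$ acts on $(S,g_0)$ by isometries, $\exp(B_\varepsilon)$ is a compact $H$-invariant subset of $S$. Hence it lies in $E$. It contains a neighbourhood of $x$, because $(h,v)\mapsto h\exp_x(v)$ is a local diffeomorphism at $(1,0)\in H\times\nu_x$.

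\medskip
As $M$ is connected, $E=M$. So $c>0$ everywhere, and $H$ preserves the metric $g/c$ on $M$. This proves Theorem~\ref{explicit}, and with it Theorem~\ref{main}. \qed

\medskip
The consequence for the full conformal group drawn in \cite{P18} follows, as it does there, by diagonalizing $\operatorname{ad}X$.

\begin{corollary}
Let $G$ be the identity component of the conformal group of a compact connected Lorentzian manifold of dimension at least $3$. Suppose that its Lie algebra $\mathfrak g$ contains a noncompact simple subalgebra. If $G$ is essential, then the manifold is conformally flat.
\end{corollary}

\begin{proof}
The algebra $\mathfrak g$ contains a subalgebra $\h\cong\mathfrak{sl}(2,\R)$; choose a triple in it. Suppose that the manifold is not conformally flat. By Theorem~\ref{explicit}, we may rescale $g$ so that $\sigma_X=0$ and $g(X,X)=2$. The algebra $\mathfrak g$ is spanned by fields $A$ with $[X,A]=mA$, $m\in\R$. If $m\neq0$, then $X\sigma_A=\sigma_{[X,A]}=m\sigma_A$, so the bounded function $\sigma_A$ vanishes. If $m=0$, then $0=A\bigl(g(X,X)\bigr)=4\sigma_A$. Hence $G$ preserves $g$.
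\end{proof}

\end{document}
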